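# Entropic Gromov-Wasserstein between Gaussian Distributions with Arbitrary Means

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le et al. solved the entropic inner product Gromov-Wasserstein (IGW) problem between centered Gaussians and left nonzero means open. We treat arbitrary means and every regularization parameter $\varepsilon\ge0$. The optimal cross-covariance need no longer be diagonal, but we prove that it has polylogarithmic numerical rank across every spectral gap. This gives an algorithm that finds a plan within $\delta$ of the global optimum in dimension $d$ in time $\exp(O(\log^9(d/\delta)))$. Quasi-polynomial time is necessary. Below a sharp threshold on $\varepsilon$, the problem is NP-hard, and under the Exponential Time Hypothesis it requires time $\exp(\log^{3-o(1)}(d/\delta))$. At or above the threshold it is a concave program. When one covariance is isotropic, we give a closed form up to one scalar.

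## 1 Introduction

The Gromov-Wasserstein distance [12] compares measures on different spaces through their internal geometry, and it is usually computed with an entropic penalty [13]. For the inner product cost between centered Gaussians, Delon, Desolneux and Salmona [5] solved the unregularized problem. Le et al. [11, Theorem 3.1] solved the entropic one, showing that an optimal plan pairs the principal axes in order. Since inner products are not translation invariant, centering is a real restriction. Appendix E of [11] examines nonzero means with a one-dimensional target and stops at a polynomial equation of high degree.

Two later works bear on the case $\varepsilon=0$. Dandapanthula et al. [4] reduce the uncentered problem to an optimization over orthogonal matrices. They bound its value from both sides and solve it in special cases, such as when one measure is centered. Chen and Xia [3] prove that this orthogonal problem is NP-hard. Their reduction uses exponentially small gaps, and they leave strong NP-hardness open. Neither work describes the optimal plans in general or gives an approximation scheme.

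**Our contribution.** We remove the zero-mean assumption from [11, Theorem 3.1] and determine how much of its conclusion survives.

**1. Structure of optimal plans.** For all means and all $\varepsilon\ge0$, the off-diagonal blocks of an optimal cross-covariance have rapidly decaying singular values. The rate depends only on the spectral gaps at the cut.

**2. A global algorithm.** Every instance can be solved to accuracy $\delta$ in quasi-polynomial time.

**3. A sharp threshold and a lower bound.** The problem is concave exactly when $\varepsilon\ge4\|\Sigma_\mu\|\|\Sigma_\nu\|$, where $\Sigma_\mu,\Sigma_\nu$ are the covariances. At every fixed fraction of this threshold it is NP-hard. Under the Exponential Time Hypothesis (ETH), even approximating it there takes quasi-polynomial time. The last statement is new also for $\varepsilon=0$.

**4. One isotropic covariance.** We solve this case explicitly. It contains the example left open in [11].

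**Paper organization.** Section 2 reduces the problem to a matrix optimization. Section 3 presents the structure theorem and the algorithm, Section 4 the threshold, and Section 5 the isotropic case. Section 6 lists what remains open. The longer proofs are in the appendices.

**Notation.** We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms, $\lambda_k$ for the $k$-th largest eigenvalue, and $[x]^+=\max\{x,0\}$. A matrix is *$(r,\xi)$-small* if it is within $\xi$, in operator norm, of a matrix of rank at most $r$.

## 2 Preliminaries

Let $\mu=\mathcal N(u,A)$ on $\mathbb R^m$ and $\nu=\mathcal N(v,B)$ on $\mathbb R^n$ be nondegenerate, and let $d=\max\{m,n,2\}$. For $\varepsilon\ge0$,

$$\mathsf{IGW}_\varepsilon(\mu,\nu)=\min_{\pi\in\Pi(\mu,\nu)}\mathbb E_{\pi\otimes\pi}\big[\langle X,X'\rangle-\langle Y,Y'\rangle\big]^2+\varepsilon\,\mathrm{KL}(\pi\|\mu\otimes\nu).$$

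By rotation invariance we take $A=\operatorname{diag}(\alpha_i)$ and $B=\operatorname{diag}(\beta_j)$ with nonincreasing entries. Put $\eta=\varepsilon/4$, $a=A^{1/2}u$ and $b=B^{1/2}v$. For an $m\times n$ matrix $C$ with $\|C\|\le1$, define

$$F(C)=\operatorname{tr}(ACBC^\top)+2a^\top Cb+\eta\log\det(I-C^\top C),\qquad \Phi=\max_{\|C\|\le1}F(C).$$

The last term of $F$ is omitted when $\eta=0$. Let $\pi_C$ be the Gaussian coupling with cross-covariance $K=A^{1/2}CB^{1/2}$. The following reduction is essentially in [4, 11].

**Lemma 2.1 (Reduction to contractions).** *Let $c_0=\|A+uu^\top\|_F^2+\|B+vv^\top\|_F^2-2|u|^2|v|^2$. The cost of $\pi_C$ is $c_0-2F(C)$, and $\mathsf{IGW}_\varepsilon(\mu,\nu)=c_0-2\Phi$. For $\varepsilon>0$, every optimal plan is Gaussian.*

*Proof.* Let $\pi$ have cross-covariance $K=A^{1/2}CB^{1/2}$, so that $\|C\|\le1$. The expectation equals $\|A+uu^\top\|_F^2+\|B+vv^\top\|_F^2-2\|K+uv^\top\|_F^2$. If the KL term is finite, then $\|C\|<1$. Since $\log(d\pi_C/d(\mu\otimes\nu))$ is quadratic, the KL term equals $\mathrm{KL}(\pi\|\pi_C)-\frac12\log\det(I-C^\top C)$. ∎

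Let $\varphi(x)=[x-\eta]^+-\eta[\log(x/\eta)]^+$, with $\varphi(x)=x$ if $\eta=0$. The centered theorem [5, 11] says that

$$\Phi=\sum_{k\le\min\{m,n\}}\varphi(\alpha_k\beta_k)\qquad\text{if }a=0\text{ or }b=0.\tag{1}$$

The maximum is attained at the diagonal matrix with $C_{kk}^2=[1-\eta/(\alpha_k\beta_k)]^+$.

**Normalization.** An instance is *normalized* if $\|A\|,\|B\|,|u|,|v|\le1$. This loses nothing, since replacing $(X,Y,\varepsilon)$ by $(sX,tY,s^2t^2\varepsilon)$ multiplies $F$ by $s^2t^2$. Algorithms receive rational data. All running times omit a factor polynomial in the input length.

## 3 Entropic Gromov-Wasserstein between uncentered Gaussians

The first theorem replaces the diagonal form of the centered solution.

**Theorem 3.1 (Optimal plans have low rank across spectral gaps).** *Consider a normalized instance with any $\varepsilon\ge0$, and let $K$ be the cross-covariance of any optimal plan. Suppose that $k<\min\{m,n\}$, $0<g\le\frac12$, $\alpha_k-\alpha_{k+1}\ge g$ and $\beta_k-\beta_{k+1}\ge g$. Then both blocks $(K_{ij})_{i\le k<j}$ and $(K_{ij})_{j\le k<i}$ are $(c\log^4(1/g),\,g)$-small, where $c$ is an absolute constant.*

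**Theorem 3.2 (Entropic IGW has a quasi-polynomial approximation scheme).** *Given a normalized instance, any $\varepsilon\ge0$ and $\delta\in(0,1)$, a deterministic algorithm finds a Gaussian coupling of cost at most $\mathsf{IGW}_\varepsilon(\mu,\nu)+\delta$ in time $\exp(O(\log^9(d/\delta)))$.*

**Remark 3.3.** Since $g$ may be decreased freely in Theorem 3.1, the $j$-th singular value of each block is at most $\exp(-\Omega(j^{1/4}))$ once $j$ exceeds a constant times $\log^4(1/g)$. Theorem 3.2 assumes no spectral gap. Both proofs use only $0\preceq A,B\preceq I$ and $|a|,|b|\le1$.

*Proof sketch.* The full proofs are in Appendices A and B. Rotating $C$ on either side preserves the entropy. The resulting optimality conditions show that $KK^\top$ and $K^\top K$ are nearly block diagonal, with separated spectra, outside a few directions. The identity $(KK^\top)K=K(K^\top K)$ then becomes a Sylvester equation for each off-diagonal block, with a right side of low numerical rank. Consequently the first $k$ coordinates affect the others through polylogarithmically many numbers, and dynamic programming applies. This route, from low rank across cuts to an algorithm, is modelled on the theory of one-dimensional quantum systems [1, 8].

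## 4 A sharp threshold for the regularization parameter

We use ETH in the following form, justified by the sparsification lemma [10]: 3-SAT with $N$ clauses cannot be decided in time $2^{o(N)}$.

**Theorem 4.1 (Threshold and lower bound).**

*(a) $F$ is concave if and only if $\varepsilon\ge4\alpha_1\beta_1$. In that case the optimal plan is unique, and a normalized instance can be solved to accuracy $\delta$ in time polynomial in $\log(1/\delta)$.*

*Now fix a rational $\theta\in[0,1)$ and consider normalized instances with $\varepsilon=4\theta\alpha_1\beta_1$.*

*(b) Computing $\mathsf{IGW}_\varepsilon$ within $\delta$, with $\delta$ given in binary, is NP-hard.*

*(c) Under ETH, it cannot be computed within $\delta$ in time $\exp(o(L^3/\log^3L))$, where $L=\log(d/\delta)$. In particular, no algorithm is polynomial in $d$ and $1/\delta$.*

**Remark 4.2.** By (1), the threshold is exactly where the centered optimal plan becomes the product measure. Below it, (1) has no efficiently computable extension to arbitrary means unless P = NP. For $\theta=0$, part (b) is essentially the theorem of [3].

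The problem studied in [3] is, up to signs,

$$\Psi(A,B,a,b)=\max_{U\in O(d)}\operatorname{tr}(AUBU^\top)+2a^\top Ub.\tag{2}$$

Shifting $A$ or $B$ by a multiple of $I$ changes $\Psi$ by an explicit constant. For $A,B\succeq0$ and $\eta=0$, convexity gives $\Psi=\Phi$. Theorem 3.2 therefore applies to (2). With polynomially bounded data, approximating (2) to inverse-polynomial accuracy is not NP-hard unless NP has quasi-polynomial algorithms.

*Proof of (a).* For $\|C\|<1$,

$$F(C)=\sum_{i,j}(\alpha_i\beta_j-\eta)C_{ij}^2+2a^\top Cb-\eta\sum_{p\ge2}\frac1p\operatorname{tr}\big[(C^\top C)^p\big].$$

Each trace is a power of a Schatten norm and is strictly convex. Hence $F$ is strictly concave if $\eta\ge\alpha_1\beta_1$. Otherwise its second derivative at $0$ in the direction $e_1e_1^\top$ is positive.

Replacing $C$ by $(1-\tau)C$ lowers $F$ by at most $(2d+2)\tau$. On the ball $\|C\|\le1-\tau$, the function $F$ is $O(d+d\eta/\tau)$-Lipschitz. Taking $\tau=\delta/(12d)$ and applying the ellipsoid method [7] gives the running time. ∎

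*Proof sketch of (b) and (c).* The full proof is in Appendix C. We encode a linear system whose unknowns range over given lists. We follow Chen and Xia [3] in passing through inverse-square interactions between points on a line, in locking clusters of points by a sum-of-squares identity, and in representing each point by an orthogonal block. There are three new ingredients. A block can take arbitrarily many values. Using different positions in $A$ and $B$, any interaction among $\ell$ unknowns costs only $O(\sqrt\ell\log\ell)$ additional bits of precision. A final perturbation reaches every $\theta<1$.

## 5 Entropic Gromov-Wasserstein with one isotropic covariance

**Theorem 5.1 (Closed form up to one scalar).** *Let $B=\beta I$, $u\ne0$, $v\ne0$ and $\varepsilon\ge0$. With $G_t=\beta A+t\,aa^\top$,*

$$\Phi=\min_{t>0}\Big\{\frac{|b|^2}{t}+\sum_{k\le\min\{m,n\}}\varphi\big(\lambda_k(G_t)\big)\Big\}.$$

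*The function in braces is strictly convex. At its minimizer $t$, an optimal matrix is*

$$C=\sum_k\big([1-\eta/\lambda_k(G_t)]^+\big)^{1/2}x_ky_k^\top,$$

*where the $x_k$ are ordered orthonormal eigenvectors of $G_t$ and the $y_k$ are orthonormal, both chosen so that $tC^\top a=b$.*

*Proof.* We have $2a^\top Cb\le|b|^2/t+t|C^\top a|^2$, with equality exactly when $tC^\top a=b$. Hence

$$F(C)\le|b|^2/t+\operatorname{tr}(G_tCC^\top)+\eta\log\det(I-C^\top C).$$

By (1), the maximum of the right side over $C$ is the function in braces. It is $|b|^2/t$ plus a maximum of affine functions of $t$, and it tends to infinity at both ends. By Danskin's theorem, at its minimizer $|b|^2/t^2$ lies between the least and greatest values of $a^\top CC^\top a$ over the maximizing $C$.

By the equality case of von Neumann's inequality [14], the corresponding matrices $CC^\top$ are exactly the sums $\sum_k[1-\eta/\lambda_k(G_t)]^+x_kx_k^\top$. They form a point or a Grassmannian, hence a connected set. So some maximizer has $t|C^\top a|=|b|$. Multiplying it on the right by an orthogonal matrix gives $tC^\top a=b$. ∎

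**Remark 5.2.** For $n=1$, the setting of [11, Appendix E], the substitution $\lambda=\lambda_1(G_t)$ gives

$$\Phi=\inf_{\lambda>\beta\alpha_1}\Big\{\varphi(\lambda)+b^2\sum_i\frac{a_i^2}{\lambda-\beta\alpha_i}\Big\}.$$

The scalar cannot be eliminated by radicals. Take $\mu=\mathcal N((1,4),\operatorname{diag}(2,1))$, $\nu=\mathcal N(1,1)$ and $\varepsilon=4$. The minimizer solves $1-1/\lambda=2/(\lambda-2)^2+16/(\lambda-1)^2$, that is,

$$\lambda^5-7\lambda^4+\lambda^3+43\lambda^2-50\lambda-4=0.$$

This quintic is irreducible modulo 3. It has exactly one positive and two negative roots, so its Galois group is $S_5$. Since $1-|C|^2=1/\lambda$, the optimal covariance is not expressible by radicals.

## 6 Conclusion

For arbitrary means, entropic IGW between Gaussians is solvable in polynomial time when $\varepsilon\ge4\alpha_1\beta_1$. At each fixed fraction of this threshold, its approximation complexity under ETH is $\exp(\log^{\Theta(1)}(d/\delta))$ and is not polynomial. We have not determined the exact exponent, which lies between 3 and 9, and the algorithm is not meant to be practical. The unbalanced and barycenter problems with nonzero means are not treated here.

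---

# Supplementary Materials

## A Proof of Theorem 3.1

We need a form of the standard low-rank bound for Sylvester equations; see [2].

**Lemma A.1.** *Let $0<\gamma,\xi\le\frac12$ and $\gamma I\preceq H_1,H_2\preceq I$. If $H_1X+XH_2$ is $(r,e)$-small, then $X$ is $\big(O(r\log\frac1\gamma\log\frac1\xi),\ \xi\|X\|+e/\gamma\big)$-small.*

*Proof.* The solution of $H_1X+XH_2=Y$ is $\int_0^\infty e^{-tH_1}Ye^{-tH_2}dt$. So $X=X_0+X_1$, where $\|X_1\|\le e/(2\gamma)$ and $Y_0=H_1X_0+X_0H_2$ has rank at most $r$. For $p>0$ let $R_p(x)=(x-p)/(x+p)$. Then

$$X_0-R_p(H_1)X_0R_p(H_2)=2p(H_1+p)^{-1}Y_0(H_2+p)^{-1}$$

has rank at most $r$. The remainder $R_p(H_1)X_0R_p(H_2)$ again solves an equation whose right side has rank at most $r$.

Iterate with $p=2^j\gamma$ for $0\le j\le\log_2(1/\gamma)$, using each value $\lceil\log(1/\xi)\rceil$ times. On $[\gamma,1]$ we always have $|R_p|\le1$, and at each point $|R_p|\le1/3$ for one of these $p$. The final remainder therefore has norm at most $\xi\|X_0\|$. ∎

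By the proof of Lemma 2.1, $K=A^{1/2}CB^{1/2}$ for a maximizer $C$ of $F$. Put $L=\log(1/g)$ and $\xi=g^4/10$. Split the coordinates into the first $k$ and the rest. Call a subspace of either coordinate space *large* if its codimension there is $O(L^2)$.

**Step 1: optimality conditions.** Let $N=CBC^\top$ and $w=Cb$, so that $0\preceq N\preceq I$ and $|w|\le1$. For skew-symmetric $\Omega$, the function

$$t\mapsto\operatorname{tr}(Ae^{t\Omega}Ne^{-t\Omega})+2a^\top e^{t\Omega}w$$

differs from $F(e^{t\Omega}C)$ by a constant, so it is maximal at $0$. Its first derivative gives

$$AN-NA=wa^\top-aw^\top.\tag{3}$$

Let $x,y$ be unit vectors in the first and second coordinate spaces, and take $\Omega=xy^\top-yx^\top$. The coefficient of $t^2$ is nonpositive, which reads

$$(x^\top Ax)(y^\top Ny)+(y^\top Ay)(x^\top Nx)-x^\top ANx-y^\top ANy\le(a^\top x)(w^\top x)+(a^\top y)(w^\top y).\tag{4}$$

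Both (3) and (4) are unchanged if a multiple of $I$ is subtracted from $A$.

**Step 2: integration.** Write $A-\frac12(\alpha_k+\alpha_{k+1})I=D_1\oplus(-D_2)$ and $D=D_1\oplus D_2$. Then $\frac g2I\preceq D\preceq I$. Put $x_t=e^{-tD}x$, $y_t=e^{-tD}y$, and

$$G(t)=|y_t|^2x_t^\top Nx_t-|x_t|^2y_t^\top Ny_t,\qquad \chi(t)=e^{-gt/2}\big(|a^\top x_t|+|a^\top y_t|\big).$$

The derivative $G'(t)$ is $2|x_t|^2|y_t|^2$ times the left side of (4) at $x_t/|x_t|$ and $y_t/|y_t|$. Hence $G'\le2\chi$. Also $\frac{d}{dt}x_t^\top Ny_t=-x_t^\top(AN-NA)y_t$, which is at most $\chi(t)$ in absolute value by (3). Both functions vanish at infinity, so

$$x^\top Nx-y^\top Ny\ge-2\int_0^\infty\chi,\qquad |x^\top Ny|\le\int_0^\infty\chi.$$

The matrix $W=\int_0^\infty e^{-tD}aa^\top e^{-tD}dt$ satisfies $DW+WD=aa^\top$ and $\|W\|\le1/g$. By Lemma A.1, it is within $g\xi^2/16$ of a matrix $W_0$ of rank $O(L^2)$. For $x,y\in\ker W_0$, Cauchy-Schwarz gives

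$$\int_0^\infty\chi\le g^{-1/2}\big((x^\top Wx)^{1/2}+(y^\top Wy)^{1/2}\big)\le\xi/2.$$

Let $\vartheta\in[0,1]$ be the maximum of $y^\top Ny$ over these $y$, or $0$ if there are none. For unit $x,y$ in large subspaces we obtain $x^\top Nx\ge\vartheta-\xi$, $y^\top Ny\le\vartheta$ and $|x^\top Ny|\le\xi$.

Let $S=KK^\top=A^{1/2}NA^{1/2}$ and $s=\alpha_k\vartheta$. Take preimages under $A^{1/2}$ and use $\alpha_{k+1}\le(1-g)\alpha_k$. For unit $x,y$ in large subspaces,

$$x^\top Sx\ge s-\xi,\qquad y^\top Sy\le(1-g)s,\qquad|x^\top Sy|\le\xi.\tag{5}$$

The same argument for $C^\top$ gives (5) for $T=K^\top K$, with some $s'\in[0,1]$. In particular, $S_{12}$ and $T_{12}$ are $(O(L^2),\xi)$-small. By symmetry assume $s\ge s'$.

If $s\le g^2$, the middle inequalities show that $K_{21}$ and $K_{12}$ are $(O(L^2),g)$-small, and we are done. So assume $s>g^2$, which implies $2\xi\le gs/4$.

**Step 3: a common threshold.** By (5), $S$ has at least $k-O(L^2)$ eigenvalues that are $\ge s-\xi>0$. Hence so does $T$. Intersect the span of the corresponding eigenvectors of $T$ with the sum of its two large subspaces. The intersection has dimension at least $k-O(L^2)$. By (5) for $T$, each $z=(z_1,z_2)$ in it satisfies

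$$z_1^\top T_{11}z_1\ge(s-2\xi)|z_1|^2+(gs-2\xi)|z_2|^2.$$

Thus $z\mapsto z_1$ is injective there, and $T_{11}\succeq(s-2\xi)I$ on a large subspace. Apart from $O(L^2)$ exceptions, the eigenvalues of $S_{11}$ and $T_{11}$ are therefore at least $s-gs/4$, while those of $S_{22}$ and $T_{22}$ are at most $s-gs$.

**Step 4: conclusion.** The identity $SK=KT$ gives

$$S_{11}K_{12}-K_{12}T_{22}=K_{11}T_{12}-S_{12}K_{22}.$$

Modify the exceptional eigenvalues of $S_{11}-(s-gs/2)I$ and of $(s-gs/2)I-T_{22}$ to obtain matrices $H_1,H_2$ with spectra in $[g^3/4,1]$. These changes have rank $O(L^2)$, so $H_1K_{12}+K_{12}H_2$ is $(O(L^2),2\xi)$-small. By Lemma A.1, $K_{12}$ is $(O(L^4),\xi+8\xi/g^3)$-small, and $\xi+8\xi/g^3\le g$. The block $K_{21}$ is handled in the same way, using $T_{11}$ and $S_{22}$. ∎

## B Proof of Theorem 3.2

By Theorem 4.1(a) we may assume $\eta\le1$. Put $g=(\delta/(10d))^3$.

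**Step 1: preprocessing.** Pad $A,B,a,b$ with zeros so that $m=n=d$. This preserves $\Phi$, because deleting the added rows or columns of $C$ does not decrease $F$.

Replace $\alpha_k$ by $(1-dg)\alpha_k+(d+1-k)g$, and likewise $\beta_k$. This changes $F$ by at most $2d^2g$. All eigenvalues now lie in $[g,1]$, with gaps at least $g$.

If $\eta<g$, raise it to $g$. This can only lower $F$. Testing with $(1-g)C$ shows that $\Phi$ drops by at most $(2d+2)g+dg\log(1/g)$.

By the choice of $g$ and Lemma 2.1, it suffices to find $C$ with $F(C)\ge\Phi-g$ for the modified data.

**Step 2: near-maximizers avoid the boundary.** Suppose $F(C)\ge\Phi-g$, and let $\tau=g/(2d)$. Passing to $\sqrt{1-\tau}\,C$ lowers the first two terms of $F$ by at most $2d\tau=g$. It raises the log-determinant by at least $\log(\tau/(1-\|C\|^2))$. Since $\eta\ge g$, this logarithm is at most $2$. Hence $1-\|C\|\ge g^2$, that is,

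$$\Gamma(C):=\begin{pmatrix}I&C\\C^\top&I\end{pmatrix}\succeq g^2I.\tag{6}$$

Note that $\det\Gamma(C)=\det(I-C^\top C)$. On the ball $\|C\|\le1-g^2/2$, the function $F$ is $5d/g^2$-Lipschitz in operator norm.

**Step 3: exact low rank.** Let $C^*$ be a maximizer. Apply Theorem 3.1 with $g^7$ in place of $g$. Since $A,B\succeq gI$, all blocks $C^*[\le k,>k]$ and $C^*[>k,\le k]$ are $(r,g^6)$-small, with $r=O(\log^4(1/g))$.

For $k=1,\dots,d-1$ in turn, replace the $k$-th upper block by its singular value truncation of rank $r$. A truncation is both a left and a right multiplication by an orthogonal projection. It therefore multiplies each earlier upper block on the right, and each later one on the left, by a projection. No singular value of any upper block increases. Do the same with the lower blocks. The result $C^\circ$ has all these blocks of rank at most $r$, and $\|C^\circ-C^*\|\le2dg^6$.

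**Step 4: encoding by words.** We use the state-space form of such matrices [6]. A *letter* is a tuple $(M,M',q,q',c)$ of two $(r+1)\times r$ matrices, two vectors in $\mathbb R^r$ and a scalar, each of norm at most $1$. Starting from empty matrices, a word of $k$ letters defines a $k\times k$ matrix $C_k$ and $k\times r$ contractions $U_k,V_k$ by

$$C_k=\begin{pmatrix}C_{k-1}&U_{k-1}q_k\\(V_{k-1}q'_k)^\top&c_k\end{pmatrix},\qquad U_k=(U_{k-1}\oplus1)M_k,\qquad V_k=(V_{k-1}\oplus1)M'_k.$$

The matrix $C^\circ$ arises in this way. Take for $U_k$ a partial isometry onto the column space of $C^\circ[\le k,>k]$. Its range lies in that of $U_{k-1}\oplus1$, so we may set $M_k=(U_{k-1}\oplus1)^\top U_k$ and $q_k=U_{k-1}^\top C^\circ[<k,k]$. Treat the transpose likewise.

Fix a rational $g^6$-net of letters, of size $g^{-O(r^2)}$. Each entry of $C_d$ is a product of at most $d$ letter components. Rounding to the net therefore moves $C^\circ$ by at most $d^2g^6$. We obtain a *reference word* over the net whose matrix is within $g^5$ of $C^*$. By Step 2, its value is at least $\Phi-g/2$.

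**Step 5: signatures.** Call a word of length $k$ *admissible* if $\Gamma(C_k)\succeq g^2I$. Let $A_k,B_k,a_k,b_k,F_k$ be the data and objective restricted to the first $k$ coordinates, and let $A',B',a',b'$ be the remaining data. The *signature* of an admissible word consists of

$$F_k(C_k),\quad U_k^\top A_kU_k,\quad V_k^\top B_kV_k,\quad U_k^\top a_k,\quad V_k^\top b_k,\quad G=(U_k\oplus V_k)^\top\Gamma(C_k)^{-1}(U_k\oplus V_k).$$

These are $O(r^2)$ numbers, each bounded by $g^{-2}$. Completing the word by a suffix gives

$$C=\begin{pmatrix}C_k&U_kY\\(V_kZ)^\top&C'\end{pmatrix},$$

where $Y,Z,C'$ depend only on the suffix and $\|Y\|_F^2,\|Z\|_F^2\le d$. Put $X=\left(\begin{smallmatrix}0&Y\\Z&0\end{smallmatrix}\right)$. The Schur complement of $\Gamma(C_k)$ in $\Gamma(C)$ is $\Gamma(C')-X^\top GX$, and

$$\begin{aligned}F(C)={}&F_k(C_k)+\operatorname{tr}(U_k^\top A_kU_k\,YB'Y^\top)+\operatorname{tr}(V_k^\top B_kV_k\,ZA'Z^\top)+2a_k^\top U_kYb'+2b_k^\top V_kZa'\\&+\operatorname{tr}(A'C'B'C'^\top)+2a'^\top C'b'+\eta\log\det\big(\Gamma(C')-X^\top GX\big).\end{aligned}$$

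Suppose $F(C)\ge\Phi-g$. By (6), every prefix is admissible and the Schur complement is $\succeq g^2I$. Replace the prefix by an admissible one whose signature is within $g^5$ in Euclidean norm. The Schur complement moves by at most $dg^5$, so it stays $\succeq\frac12g^2I$ and the new matrix is a contraction. By the displayed formula, $F$ changes by at most $5d^2g^3\le g/(2d)$.

**Step 6: the algorithm.** Start with the empty word. At stage $k$, extend each stored word by each letter of the net and discard the inadmissible results. Compute their signatures to accuracy $g^5/4$, and keep one word in each cell of a grid with cell diameter $g^5/2$.

By Step 5 and induction on $k$, some stored word, followed by the remaining letters of the reference word, has value at least $\Phi-g/2-kg/(2d)$. The best word at stage $d$ thus has value at least $\Phi-g$. There are $g^{-O(r^2)}=\exp(O(\log^9(d/\delta)))$ cells and letters, which gives the running time. ∎

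## C Proof of Theorem 4.1(b) and (c)

A *list system* consists of nonempty sets $S_1,\dots,S_\ell\subset\{0,\dots,V\}$ and an integer matrix $\Lambda$ with $\ell$ columns, at most $\ell$ rows, and entries bounded by $V$. Here $\ell,V\ge2$. It is *solvable* if $\Lambda\sigma=0$ for some $\sigma\in\prod_iS_i$.

**Proposition C.1.** *Fix a rational $\theta\in[0,1)$. From a list system one can construct, in time polynomial in $\sum_i|S_i|$ and $\log V$, a normalized instance with $\alpha_1=\beta_1=1$ and $\varepsilon=4\theta$, and a number $\delta=2^{-O(\sqrt\ell\log\ell+\log V)}$, such that any $\delta$-approximation of $\mathsf{IGW}_\varepsilon$ decides solvability.*

### C.1 Deduction of the theorem

Subset Sum is a list system with lists $\{0,1\}$ and one list $\{1\}$. This proves (b).

For (c), take a 3-CNF formula with $N$ clauses. Let $k=\Theta(N^{1/3}\log N)$ be a multiple of $3$. List the $3N$ literal occurrences clause by clause, and sort them by variable using $O(\log N)$ passes of stable binary radix sort. Cut each of the successive orderings into blocks of $k$ consecutive occurrences, the last possibly shorter.

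Link two blocks of successive orderings if they share occurrences. Such a link carries one bit per shared occurrence, representing the value of its variable. One pass sends a block to two consecutive runs, so each block has at most four forward links. In the last ordering, also link neighboring blocks that share a variable, by a link carrying that variable's bit. The links of a block carry at most $2k+2$ bits in total.

Call an assignment of bits to the occurrences in a block *valid* if:

- in the first ordering, it satisfies the clauses of the block;
- in the last ordering, it agrees on occurrences of the same variable.

In the other orderings every assignment is valid. If some block has no valid assignment, the formula is unsatisfiable.

Give each link an unknown ranging over its bit strings. Give each block an unknown ranging over the concatenations of link strings induced by valid assignments. One linear equation per block, with powers of $2$ as coefficients, states that its unknown is the concatenation of its link unknowns.

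This system is solvable exactly when the formula is satisfiable. It has $\ell=O(N^{2/3})$ and $\log V=O(k)$. Proposition C.1 produces, in time $2^{O(k)}$, an instance with $\log(d/\delta)=O(N^{1/3}\log N)$. An algorithm as in (c) would then decide 3-SAT in time $2^{o(N)}$. ∎

The rest of this appendix proves Proposition C.1.

### C.2 From list systems to interacting sites

A *site system of size $H$* has finitely many sites $p$, with the following data:

- positions $y_p,y'_p\in[-H,H]$, the two families being in the same order, each with gaps at least $1/H$;
- nonempty finite sets $Z_p\subset[1,2]$ with $\sum_p|Z_p|\le H$;
- $H$-Lipschitz functions $h_p:Z_p\to\mathbb R$.

Its value is

$$\Theta=\max_{z_p\in Z_p}\Big\{\sum_ph_p(z_p)-\sum_{p\ne q}w_{pq}z_pz_q\Big\},\qquad w_{pq}=\frac1{(y_p-y_q)(y'_p-y'_q)}.$$

Let $M=O(\sqrt\ell)$ be odd with $M^2\ge2\ell$. Put $P=\lceil c_1(M\log M+\log V)\rceil$, $R=3PM$ and $Q=2^P$, where $c_1$ is a large constant. Then $\ell\le M^2\le R$. For $c_1$ large enough, every quantity of the form $V^{O(1)}R^{O(M)}$ below is at most $Q$.

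**Lemma C.2.** *One can construct in polynomial time a rational site system of size $2^{O(P)}$ whose value, known to accuracy $2^{-O(P)}$, decides solvability.*

*Proof.* Let $T_j$ denote the Chebyshev polynomials and $t_1,\dots,t_R$ the roots of $T_R$. Put $c_s=R/T_R'(t_s)=\pm(1-t_s^2)^{1/2}$. We use these standard facts:

- the roots are $R^{-2}$-separated, and $1/R\le|c_s|\le1$;
- their Lagrange basis polynomials are bounded by $2$ on $[-1,1]$;
- $\sum_sc_sf(t_s)=0$ for every polynomial $f$ of degree at most $R-2$.

The sites are the pairs $(i,s)$ with $i\le\ell$ and $s\le R$. Those with a given $i$ form *cluster $i$*. Set

$$y_{is}=iR^4+t_s,\qquad y'_{is}=y_{is}+R^{-11}T_M(t_s).$$

Since $|T_M'|\le M^2\le R$ on $[-1,1]$, within a cluster we have $w=(1+O(R^{-10}))(t_s-t_{s'})^{-2}$. Between clusters, $w\le4R^{-8}$. For vectors $f,f'$ on different clusters, write $\langle f,f'\rangle_w=\sum w_{pq}f_pf'_q$.

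*Step 1: the weights $c$ are nearly invisible from outside.* Let $q$ lie outside cluster $i$. Expand both factors of $w_{(i,s),q}$ as geometric series about $iR^4$, and keep $P$ terms of each. This gives a polynomial in $t_s$ of degree at most $P(M+1)\le R-2$, with error at most $(4/R^4)^P$. Hence

$$\Big|\sum_sc_sw_{(i,s),q}\Big|\le R^{-P}.\tag{7}$$

*Step 2: they lock a cluster.* The identity in this step is that of [3, Lemma 3.1], with different nodes. Let $f$, of degree less than $R$, interpolate values $\sigma_s$ at the $t_s$. Let $e=\max_s|\sigma_s-\sigma_1|$. The polynomial $((f(x)-f(y))/(x-y))^2$ has total degree at most $2R-4$, so each of its monomials has degree at most $R-2$ in one variable. Its sum against the weights $c_sc_{s'}$ therefore vanishes. Separating the diagonal terms gives

$$-\sum_{s<s'}c_sc_{s'}\frac{(\sigma_s-\sigma_{s'})^2}{(t_s-t_{s'})^2}=\frac12\sum_sc_s^2f'(t_s)^2\ge\frac{e^2}{32R^3}.\tag{8}$$

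The inequality follows from $e\le2\max_{[-1,1]}|f'|\le4\sum_s|f'(t_s)|$ and Cauchy-Schwarz.

*Step 3: two clusters interact in many directions.* Since $T_R=T_{3P}\circ T_M$, the map $T_M$ sends the nodes $M$-to-one onto the roots of $T_{3P}$. Let $\mathcal T$ be the preimage of $M$ of these roots, so $|\mathcal T|=M^2$.

For $i<j$, let $G$ be the matrix of $w$ between the nodes $-\mathcal T$ of cluster $i$ and the nodes $\mathcal T$ of cluster $j$. Because $T_M$ is odd,

$$G_{t\tilde t}=\frac1{(x_t+x_{\tilde t})(x'_t+x'_{\tilde t})},\qquad x_t=\tfrac12(j-i)R^4+t,\quad x'_t=x_t+R^{-11}T_M(t).$$

This is the Gram matrix of the functions $e^{-x_t\omega-x'_t\omega'}$ in $L^2(\mathbb R_+^2)$. We claim that $\lambda_{\min}(G)\ge R^{-O(M)}$.

For $t\in\mathcal T$, there is a polynomial equal to $1$ at $(x_t,x'_t)$ and to $0$ at the other points. It is a product of $M-1$ affine functions of $x'-x$ and $M-1$ affine functions of $x$, each with coefficients $R^{O(1)}$. Multiply it by

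$$\left(\frac{(1+x_t)(1+x'_t)}{(1+x)(1+x')}\right)^{2M}.$$

The product is a combination of the functions $(1+x)^{-k}(1+x')^{-k'}$, $1\le k,k'\le2M$, with coefficients $R^{O(M)}$. Each of these is the Laplace transform of a function of $L^2$ norm at most $1$. By Cauchy-Schwarz, $|f_t|\le R^{O(M)}(f^\top Gf)^{1/2}$ for every $f\in\mathbb R^{\mathcal T}$. This proves the claim.

*Step 4: prescribing the interactions.* Let $J=\Lambda^\top\Lambda$. We construct vectors $\psi_i$ on the clusters with

$$\langle\psi_i,\psi_j\rangle_w=J_{ij}\quad(i\ne j),\qquad\|\psi_i\|_1\le Q.\tag{9}$$

Start from $\psi_i=0$ and treat the pairs $i<j$ one at a time. Choose a unit vector $f\in\mathbb R^{\mathcal T}$ such that:

- $f$, placed on cluster $j$, is $w$-orthogonal to every current $\psi_h$ with $h\ne j$;
- $Gf$, placed on the nodes $-\mathcal T$ of cluster $i$, is $w$-orthogonal to every current $\psi_h$ with $h\ne i$.

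These are $2\ell-2<M^2$ linear conditions, so $f$ exists. Add $f$ to $\psi_j$ and $J_{ij}Gf/|Gf|^2$ to $\psi_i$. This adds $J_{ij}$ to $\langle\psi_i,\psi_j\rangle_w$ and changes no other pairing. Step 3 gives the norm bound.

To do this in polynomial time, use $O(P)$-bit approximations of $w$ and round the $\psi_i$ to $O(P)$ bits after each pair. The errors only add up, so we can ensure the equalities in (9) within $Q^{-5}$.

*Step 5: the energy.* Let $\tau=Q^{-2}$ and $\rho_{is}=c_s+\tau\psi_{is}$. For $\sigma_{is}\in S_i$, put $x_{is}=\rho_{is}\sigma_{is}$ and define

$$E=\sum_i\Big[\tau^2J_{ii}\sigma_{i1}^2-\sum_{s<s'}w_{(i,s),(i,s')}\rho_{is}\rho_{is'}(\sigma_{is}-\sigma_{is'})^2\Big]+\sum_{i\ne j}\langle x_i,x_j\rangle_w.$$

Let $\bar\sigma=(\sigma_{i1})_i$ and $e_i=\max_s|\sigma_{is}-\sigma_{i1}|$. Since $e_i$ is an integer, $e_i\le e_i^2$. By (8), the inner sum, with its minus sign, is at least $(R^{-3}/32-O(R^{-4}))e_i^2$.

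Write $x_i=\bar\sigma_ic+\tau\bar\sigma_i\psi_i+r_i$, where $\|r_i\|_1\le2Re_i$. The last sum in $E$ splits into three parts.

- The terms containing $c$ total at most $Q^{O(1)}R^{-P}\le\tau^2/8$ in absolute value, by (7).
- The terms pairing two $\psi$'s give $\tau^2\sum_{i\ne j}J_{ij}\bar\sigma_i\bar\sigma_j$, within $\tau^2/8$.
- The remaining terms contain some $r_i$ and total $O(R^{-5})\sum_ie_i^2$.

Hence $E\ge\tau^2(|\Lambda\bar\sigma|^2-\frac14)$ always, and $E\le\tau^2(|\Lambda\bar\sigma|^2+\frac14)$ when all $e_i$ vanish. So $\min E\le\tau^2/4$ if the system is solvable, and $\min E\ge3\tau^2/4$ otherwise.

Finally, $E=\sum_{p\ne q}w_{pq}x_px_q+\sum_pd_px_p^2$ with $|d_p|\le2^{O(P)}$ and $|x_p|\le2V$. Substitute $x_p=2V(2z_p-3)$. Then $-E/(16V^2)$ is the objective of a site system of size $2^{O(P)}$ with quadratic $h_p$. Rounding its data to $O(P)$ bits preserves the gap. ∎

### C.3 An orthogonal block for each site

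From here on, "const" denotes explicit quantities that do not depend on the variables being optimized. They are computable to the required accuracy in polynomial time.

**Lemma C.3.** *Let $Z\subset[1,2]$ be finite and nonempty, and let $h:Z\to\mathbb R$ be $\frac12$-Lipschitz. There are explicit diagonal matrices $A,B$ of order at most $|Z|+1$ and norm at most $9$, and vectors with $|a|=1$ and $|b|=3$, such that for all $s\in[\frac12,\frac32]$,*

$$\Psi(A,B,a,sb)=\mathrm{const}+\max_{z\in Z}\{z(s^2-1)+h(z)\},$$

*with a constant independent of $s$.*

*Proof.* Keep only those $z_1>\dots>z_r$ whose lines $t\mapsto z(t-1)+h(z)$ contribute a segment to the upper envelope. Let $t_l$ be the point where lines $l-1$ and $l$ cross. Then $\frac32\ge t_2>\dots>t_r\ge\frac12$, and

$$t_l(z_{l-1}-z_l)=z_{l-1}-z_l+h(z_l)-h(z_{l-1}).\tag{10}$$

Put $\xi_0=0$, $\xi_l=1/z_l$, $c_1=9$, and $c_l=t_lz_{l-1}z_l$ for $l\ge2$. The $c_l$ are decreasing. Take

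$$A=\operatorname{diag}(0,c_1,\dots,c_r),\qquad B=-\operatorname{diag}(\xi_0,\dots,\xi_r),\qquad a=e_0,\qquad b=3e_0.$$

Fix $f=U^\top e_0$, and let $x_1\le\dots\le x_r$ be the eigenvalues of the compression of $-B$ to $f^\perp$. By von Neumann's inequality, the largest value of $\operatorname{tr}(AUBU^\top)$ given $f$ is $-\sum c_lx_l$. By Cauchy interlacing and its converse [9, §4.3], the possible $x$ are exactly those with $x_l\in[\xi_{l-1},\xi_l]$. The determinant of the compression gives $\prod x_l=f_0^2\prod_{l\ge1}\xi_l$. Therefore

$$\Psi(A,B,a,sb)=\max_x\Big\{6s\prod_{l\ge1}(x_lz_l)^{1/2}-\sum_{l\ge1}c_lx_l\Big\}.$$

Let $\varpi=z_1\prod_{l\ge2}x_lz_l\le z_1$. The best $x_1$ is $s^2\varpi/9\le\xi_1$, which leaves $s^2\varpi-\sum_{l\ge2}c_lx_l$. This is affine in each variable, so it is maximal at a vertex.

Suppose $x_l=\xi_l$ and $x_{l'}=\xi_{l'-1}$ for some $2\le l<l'$. Then $c_lx_l>t_lz_l\ge t_{l'}z_{l'-1}>c_{l'}x_{l'}$. Lowering $x_l$ and raising $x_{l'}$ with their product fixed improves the value. So a maximizing vertex has, for some $j$, $x_l=\xi_{l-1}$ for $2\le l\le j$ and $x_l=\xi_l$ for $l>j$. At such a vertex $\varpi=z_j$, and the value is

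$$s^2z_j-\sum_{l\ge2}c_l\xi_l+\sum_{l=2}^jt_l(z_{l-1}-z_l).$$

By (10), this equals $z_j(s^2-1)+h(z_j)+\mathrm{const}$. ∎

### C.4 Coupling the blocks

Below, $O^*$ hides fixed powers of $H$ and constants depending on $\theta$. A parameter is *small* if it is below a suitable fixed power of $1/H$ times such a constant.

**Lemma C.4.** *Given a site system of size $H$ and a small $\zeta>0$, let $(A_p,B_p,a_p,b_p)$ be the block of Lemma C.3 for $(Z_p,\zeta^2h_p)$. Put*

$$A=\bigoplus_p(y_pI+\zeta A_p),\quad B=\bigoplus_p(y'_pI+\zeta B_p),\quad a=\zeta\bigoplus_pa_p,\quad b=\zeta\bigoplus_pb_p.$$

*Then $\Psi(A,B,a,b)=\mathrm{const}+\zeta^4\Theta+O^*(\zeta^{9/2})$.*

*Proof.* Let $f(U)$ be the objective in (2), and let $Y=\bigoplus y_pI$ and $Y'=\bigoplus y'_pI$. Number the sites in increasing order, and let $\Pi_p$ project onto the blocks after $p$. Then

$$\operatorname{tr}(YY')-\operatorname{tr}(YUY'U^\top)=\sum_{p,q}(y_{p+1}-y_p)(y'_{q+1}-y'_q)\big[\operatorname{tr}(\Pi_p\Pi_q)-\operatorname{tr}(\Pi_pU\Pi_qU^\top)\big].$$

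Each bracket is nonnegative. For $p=q$ it equals $\|(I-\Pi_p)U\Pi_p\|_F^2=\|\Pi_pU(I-\Pi_p)\|_F^2$. Comparing a maximizer $U$ with $I$ thus shows that its off-diagonal blocks are $O^*(\zeta^{1/2})$.

Let $U_0=\bigoplus U_p$ consist of the orthogonal polar factors of the diagonal blocks of $U$. The skew part $\Omega$ of $UU_0^\top$ has zero diagonal blocks and norm $O^*(\zeta^{1/2})$, and

$$U=\big(\Omega+(I+\Omega^2)^{1/2}\big)U_0.$$

Conversely, every such pair $(\Omega,U_0)$ gives an orthogonal matrix.

Expand $f$ in $\Omega$. The linear term of the trace vanishes because $A$ and $U_0BU_0^\top$ are block diagonal. With $N_{pq}=a_p(U_qb_q)^\top-(U_pb_p)a_q^\top$, we get

$$f(U)=f(U_0)+2\zeta^2\sum_{p<q}\operatorname{tr}(\Omega_{pq}^\top N_{pq})-\big(1+O^*(\zeta^{1/2})\big)\sum_{p<q}\frac{\|\Omega_{pq}\|_F^2}{w_{pq}}.$$

Complete the square for the upper bound, and take $\Omega_{pq}=\zeta^2w_{pq}N_{pq}$ for the lower bound. The maximum over $\Omega$ is

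$$f(U_0)+\zeta^4\sum_{p<q}w_{pq}\|N_{pq}\|_F^2+O^*(\zeta^{9/2}).$$

With $m_p=a_p^\top U_pb_p$ we have $\|N_{pq}\|_F^2=18-2m_pm_q$. Hence

$$\Psi=\mathrm{const}+\zeta^2\max_{(U_p)}\Big\{\sum_p\big[\operatorname{tr}(A_pU_pB_pU_p^\top)+2m_p\big]-\zeta^2\sum_{p\ne q}w_{pq}m_pm_q\Big\}+O^*(\zeta^{9/2}).$$

Fix all $m_q$ with $q\ne p$, and let $\phi=\sum_{q\ne p}w_{pq}m_q=O^*(1)$. By Lemma C.3 with $s=1-\zeta^2\phi$, the maximum over $U_p$ of the terms involving $p$ is

$$\mathrm{const}+\zeta^2\max_{z\in Z_p}\{h_p(z)-2z\phi\}+O^*(\zeta^4).$$

Up to this error, we may therefore let $m_p$ range over $Z_p$ and replace the $p$-th bracket by $\mathrm{const}+\zeta^2h_p(m_p)$. Doing so for each $p$ in turn proves the lemma. ∎

### C.5 Adding the entropy

**Lemma C.5.** *Let $A,B$ be diagonal $d\times d$ matrices, each with largest eigenvalue $0$. Let $H$ bound $d$ and the norms of $A,B,a,b$. Put $s=\sqrt{1-\theta}$. For small $\gamma>0$, the instance*

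$$\mu=\mathcal N(\gamma a,\,I+\gamma A),\qquad\nu=\mathcal N(\gamma b/s,\,I+\gamma B),\qquad\varepsilon=4\theta$$

*is normalized, has $\alpha_1=\beta_1=1$, and satisfies $\Phi=\mathrm{const}+\gamma^2\Psi(A,B,a,b)+O^*(\gamma^3)$.*

*Proof.* The first two claims are immediate. If $\theta=0$, then $F$ is convex, so it is maximal at an orthogonal matrix, and the formula follows by expansion.

Let $\theta>0$. Write $C=SU$ with $0\preceq S\prec I$ and $U$ orthogonal. Put $B'=UBU^\top$, $X=A+B'$ and $\kappa(t)=t+\theta\log(1-t)$. Then

$$F(C)=\operatorname{tr}\kappa(S^2)+\gamma\operatorname{tr}(S^2X)+\gamma^2\Big[\operatorname{tr}(ASB'S)+\frac2sa^\top SUb\Big]+O^*(\gamma^3).$$

On $[0,1)$ we have $\kappa''\le-\theta$. Also $\kappa'(s^2)=0$ and $\kappa''(s^2)=-1/\theta$. For fixed $U$, comparison with $S=sI$ shows that the best $S$ has $S^2=s^2I+E$ with $E=O^*(\gamma)$. For such $S$,

$$F(C)=d\,\kappa(s^2)+\gamma s^2\operatorname{tr}X-\frac{\|E\|_F^2}{2\theta}+\gamma\operatorname{tr}(EX)+\gamma^2\big[s^2\operatorname{tr}(AB')+2a^\top Ub\big]+O^*(\gamma^3).$$

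The two terms in $E$ are maximal at $E=\theta\gamma X$, where they equal $\frac12\theta\gamma^2\|X\|_F^2=\mathrm{const}+\theta\gamma^2\operatorname{tr}(AB')$. Since $s^2+\theta=1$, maximizing over $U$ proves the lemma. ∎

*Proof of Proposition C.1.* Apply Lemma C.2, and then Lemma C.4 with a sufficiently small $\zeta=2^{-O(P)}$. Shift the resulting $A$ and $B$ so that their largest eigenvalues vanish. Apply Lemma C.5 with a sufficiently small $\gamma=2^{-O(P)}$, and round the mean of $\nu$ to $O(P)$ bits. The dimension is at most $R\sum_i(|S_i|+1)$, and every step takes polynomial time. By Lemma 2.1, knowing $\mathsf{IGW}_\varepsilon$ to a suitable accuracy $2^{-O(P)}$ determines $\Theta$ accurately enough to decide solvability. Since $P=O(\sqrt\ell\log\ell+\log V)$, the proposition follows. ∎
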